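\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\AA}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tst}{\mathrm{tst}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
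\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}

\title{Operational Chow Classes on Good Moduli Spaces:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14D23, 14L24}

\begin{document}

\begin{abstract}
The main theorem of Edidin and Satriano on the Chow cohomology of GIT quotients makes two assertions about the pullback of rational operational classes from a good moduli space to a smooth properly stable stack: it is injective, and its values are represented by topologically strong cycles. We give a short proof of the first assertion, which needs neither partial desingularization nor stability. The second assertion is false, even for a projective quotient of a smooth variety by a torus. We construct a counterexample and prove a corrected statement.
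\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quotient $X$ of a smooth variety by a reductive group is usually singular, so its Chow groups carry no evident product. The operational ring $A^*_{\op}(X)$ of Fulton and MacPherson has a product, but its elements are operators rather than cycles. Edidin and Satriano \cite{ES} proposed to realize these operators as cycles on the smooth quotient stack.

Let $\pi\colon\X\to X$ be a good moduli space with $\X$ integral. Recall that $\X$ is \emph{properly stable} if it is a tame stack over some non-empty open subspace of $X$. An integral closed substack $\Z\subseteq\X$ is \emph{topologically strong} if
\[
\codim_\X\Z=\codim_X\pi(\Z)\qquad\text{and}\qquad \Z=\pi^{-1}(\pi(\Z))_{\red}.
\]
Those of codimension $k$ generate a subgroup $A^k_{\tst}(\X/X)\subseteq A^k(\X)$. For $\X$ smooth, connected and properly stable, \cite[Theorem 1.1]{ES} makes two assertions about the map $\pi^*\colon A^k_{\op}(X)_\QQ\to A^k(\X)_\QQ$, $c\mapsto c\cap[\X]$:
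\begin{enumerate}[label=(\Roman*)]
\item $\pi^*$ is injective;
\item the image of $\pi^*$ lies in $A^k_{\tst}(\X/X)_\QQ$.
\end{enumerate}
Our aim was a simpler proof of this theorem. We do not prove it at full strength, because \emph{assertion} (II) \emph{is false}. We give a simpler proof of a stronger form of (I), disprove (II), and prove a replacement for it.

\subsection{Statement of results}

\begin{theorem}\label{thm:inj}
Let $\X$ be a smooth connected Artin stack, not necessarily properly stable, with good moduli space $\pi\colon\X\to X$. Then $\pi^*\colon A^*_{\op}(X)_\QQ\to A^*(\X)_\QQ$ is injective.
\end{theorem}

The proof of (I) in \cite{ES} rests on the theorem of Edidin and Rydh \cite{ER}, which extends Kirwan's partial desingularization \cite{Kir} to stacks. There one shows that the locus of largest stabilizers is smooth, blows it up, determines the semistable points of the blow-up, and checks that their stabilizers are smaller. Injectivity does not require a birational or smooth model, and we replace all of these steps by Lemma \ref{lem:drop}: take the semistable points of the projective bundle attached to a representation $R\oplus R^\vee$ of a stabilizer. Like \cite{ER}, we use the slice theorem of \cite{AHR} and relative GIT.

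\begin{remark}
The proof shows that $\pi$ acquires a section after a proper surjective base change (Proposition \ref{prop:split}). For separated $X$, and over more general bases, this is a theorem of Bejleri, Elmanto and Satriano \cite[Theorem 1.1]{BES}. They deduce it from \cite{ER} together with a study of gerbes; we need neither. Making stabilizers finite by adding an auxiliary projective factor is a familiar device in GIT; see \cite[Proposition 4.7]{Zha} for a recent use.
\end{remark}

\begin{theorem}\label{thm:counter}
Suppose the ground field is not algebraic over a finite field. There is a smooth quasi-projective variety $W$ with an action of $T=\GG_m^5$ such that $\X=[W/T]$ is properly stable, its good moduli space $X=W/\!/T$ is a projective fourfold, and
\[
\pi^*A^2_{\op}(X)_\QQ\not\subseteq A^2_{\tst}(\X/X)_\QQ.
\]
\end{theorem}

If $X$ is allowed to be non-separated, there is a much smaller counterexample over every field (Example \ref{ex:line}).

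\begin{remark}
The gap is in the proof of \cite[Theorem 4.1]{ES}. Two propositions about irreducible stacks are applied there to $X'\times_X\X$, where $X'\to X$ is a resolution, and this fiber product can be reducible (Remark \ref{rem:gap}). Theorem \ref{thm:counter} also disproves \cite[Conjecture 7.3]{ES}, which identifies the image of $\pi^*$ with a subgroup of $A^*_{\tst}(\X/X)_\QQ$. The application to Picard groups \cite[Theorem 1.2]{ES} uses only (I) and is not affected.
\end{remark}

For separated $X$, only the saturation condition in (II) can fail.

\begin{theorem}\label{thm:repair}
Let $\X$ be a smooth connected properly stable Artin stack whose good moduli space $X$ is separated, and let $c\in A^k_{\op}(X)_\QQ$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\pi^*c$ is a rational combination of classes of integral closed substacks $\Z$ which meet the stable locus and satisfy $\codim_\X\Z=\codim_X\pi(\Z)=k$.
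\item If $X$ is quasi-projective and $c$ is a polynomial in Chern classes of vector bundles, then $\pi^*c\in A^k_{\tst}(\X/X)_\QQ$.
\item If there is an alteration $X'\to X$ with $X'$ smooth and quasi-projective and $X'\times_X\X$ irreducible, then $\pi^*c\in A^k_{\tst}(\X/X)_\QQ$.
\end{enumerate}
\end{theorem}

The strategy for Theorem \ref{thm:repair} is that of \cite[Section 4]{ES}, and part (b) is stated there. We replace the inductions of that section by one general complete intersection.

\section{Background results}

As in \cite{ES}, everything is of finite type over an algebraically closed field $\Bbbk$, of any characteristic, and stacks have affine diagonal. Chow groups of stacks are those of \cite{EG,Kre}.

\subsection{Good moduli spaces and semistable points}

We use the following facts about a good moduli space $\pi\colon\X\to X$.

\begin{enumerate}[label=(G\arabic*)]
\item The map $\pi$ is surjective and universally closed, its fibers are connected, and any base change of $\pi$ is a good moduli space \cite[Proposition 4.7, Theorem 4.16]{Alp}.

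\item (Relative GIT.) Let $\E$ be a coherent sheaf on $\X$. Let $\cP\subseteq\Proj_\X\Sym\E$ be the open substack of points at which some local section of some $\pi_*\Sym^m\E$, $m>0$, does not vanish. Then $\cP$ has good moduli space $\Proj_X\pi_*\Sym\E$, which is proper over $X$.

Indeed, for $X$ affine the chart $\Spec_\X(\Sym\E)_{(s)}$ has good moduli space $\Spec_X(\pi_*\Sym\E)_{(s)}$ by \cite[Lemma 4.14]{Alp}, and $\pi_*\Sym\E$ is finitely generated by \cite[Theorem 4.16(xi)]{Alp}. This is the saturated Proj of \cite[Section 3]{ER}.

\item (Slice theorem.) For a closed point $x\in\X$, the stabilizer $G_x$ is linearly reductive, and $\pi(x)$ has an \'etale neighborhood over which $\pi$ takes the form $[\Spec A/G_x]\to\Spec A^{G_x}$ \cite[Theorem 4.12]{AHR}.
\end{enumerate}
We also use:
\begin{enumerate}[label=(G\arabic*),start=4]
\item A stack with finite stabilizers, in particular an algebraic space, admits a finite surjective morphism from a scheme \cite[Theorem 2.7]{EHKV}.
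\end{enumerate}

If $\X$ is properly stable, we write $\X^s\to X^s$ for the stable locus, that is, the restriction of $\pi$ to the largest open subspace over which $\X$ is tame. It is a coarse moduli space, hence a universal homeomorphism which preserves dimensions.

\subsection{The pullback of an operational class}

Let $\X$ be smooth and connected and let $c\in A^k_{\op}(X)_\QQ$. The constructions of $\pi^*c$ in \cite[Proposition 2.1]{ES} are of two kinds. They agree, by the projection formula, when both apply.

If $\X=[Z/G]$, then $A^k(\X)=A^k(Z_G)$ with $Z_G=(Z\times U)/G$. Here $U$ is an open subset of a representation, on which $G$ acts freely and whose complement has large codimension. One sets $\pi^*c=c\cap[Z_G]$.

Otherwise one takes an alteration $g\colon X'\to X$ with $X'$ smooth. Let $\X'$ be a reduced irreducible component of $X'\times_X\X$ dominating $\X$, and let $d$ be the degree of $f\colon\X'\to\X$. Then
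\begin{equation}\label{eq:def}
\pi^*c=\tfrac1d f_*\bigl(g^*c\cap[\X']\bigr),
\end{equation}
where $g^*c\in A^k(X')_\QQ$ acts on stacks over $X'$ through the Gysin map of the diagonal of $X'$. If $X$ is separated, Chow's lemma and de Jong's theorem allow us to take $X'$ quasi-projective. Then $g^*c$ is a polynomial in Chern classes by Riemann--Roch.

\begin{lemma}\label{lem:formal}
If $\pi^*c=0$, then $c\cap\beta=0$ for every scheme $B$ over $\X$ and every $\beta\in A_*(B)_\QQ$.
\end{lemma}

\begin{proof}
In the first construction, $c$ vanishes in $A^k_{\op}(Z_G)_\QQ$ by Poincar\'e duality on the smooth space $Z_G$. Flat pullback from $B$ to $B\times_\X Z_G$ is injective once the complement of $U$ has codimension greater than $\dim B$, so $c\cap\beta=0$.

In the second, we use the refined Gysin map $\Delta^!$ of the diagonal of the smooth stack $\X$. It commutes with pushforward, Chern classes and other Gysin maps \cite[Theorem 2.1.12]{Kre}, and $\Delta^!(\beta\times[\X])=\beta$. Writing $f_B\colon B\times_\X\X'\to B$ for the projection, we get
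\[
0=\Delta^!(\beta\times\pi^*c)=\tfrac1d f_{B*}\bigl(c\cap\Delta^!(\beta\times[\X'])\bigr)=c\cap\Delta^!(\beta\times[\X])=c\cap\beta.\qedhere
\]
\end{proof}

\begin{remark}
Cela and Iribar L\'opez \cite[Theorem 1.1]{CI} show that $c$ acts on all stacks over $X$ with affine stabilizers, compatibly with Gysin maps. If $\pi^*c$ is defined in this way, the lemma is immediate.
\end{remark}

\section{Injectivity of the pullback: proof of Theorem \ref{thm:inj}}

By a \emph{cover} of $\X$ we mean a representable morphism $\X_1\to\X$ such that $\X_1$ has a good moduli space $X_1$ and $X_1\to X$ is proper and surjective. Base change along a proper surjection onto $X$ gives a cover. Covers can be composed, and they are injective on stabilizers. Smoothness is not assumed in the next two statements.

\begin{lemma}\label{lem:drop}
Let $U\subseteq X$ be open and let $\pi^{-1}(U)\to BG$ be representable, where $G$ is linearly reductive of dimension $n>0$. Then $\X$ has a cover whose stabilizers over $U$ have dimension less than $n$.
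\end{lemma}

\begin{proof}
The subgroup $N=(G^0)_{\red}$ is normal in $G$.\footnote{In characteristic $0$ we have $N=G^0$. In characteristic $p$ the group $G^0$ is diagonalizable by Nagata's theorem, so $N$ is normalized by both $G^0$ and $G(\Bbbk)$.} Choose an irreducible representation $R$ of $G$ on which $N$ acts non-trivially, and put $V=R\oplus R^\vee$. The $N$-invariants of $R$ and $R^\vee$ are proper subrepresentations, so $V\simeq V^\vee$ has no non-zero $N$-invariants. On the other hand, the identity of $R$ gives a non-zero $G$-invariant element $q\in R\otimes R^\vee\subseteq\Sym^2V$.

Extend the vector bundle on $\pi^{-1}(U)$ defined by $V$ to a coherent sheaf $\E$ on $\X$ \cite[Corollaire 15.5]{LMB}, and form $\cP$ as in (G2). Over $U$ it contains the locus $q\neq0$, which surjects onto $\pi^{-1}(U)$. Hence $\cP\sqcup\pi^{-1}(X\smallsetminus U)$ is a cover of $\X$.

Let $y$ be a $\Bbbk$-point of $\cP$ over $U$. Its stabilizer is a subgroup $K\subseteq G$, and the fiber of $\O(1)$ at $y$ is a one-dimensional $K$-equivariant quotient $V\to L$. Some local section of some $\O(m)$, $m>0$, is non-zero at $y$, so $K$ acts on $L$ through $\mu_m$. If $\dim K=n$, then $K$ contains $N$, which is smooth and connected and therefore acts trivially on $L$. This contradicts $(V^\vee)^N=0$.
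\end{proof}

\begin{proposition}\label{prop:split}
For every good moduli space $\pi\colon\X\to X$ there are a scheme $Y$ and a morphism $Y\to\X$ such that $Y\to X$ is proper and surjective.
\end{proposition}

\begin{proof}
We may replace $\X$ by a cover. We argue by induction on the largest dimension $n$ of a stabilizer. If $n=0$, then $\pi$ is proper by (G3), and (G4) provides $Y$.

Let $n>0$. By (G4) and normalization we may assume that $X$ is a normal scheme, and, treating components separately, that it is integral. By (G3) there is an \'etale covering by finitely many connected affine schemes $U_i\to X$ with representable maps $U_i\times_X\X\to BG_i$, where $G_i$ is linearly reductive of dimension at most $n$. Let $X_1$ be the normalization of $X$ in a finite Galois extension of $\Bbbk(X)$ containing every $\Bbbk(U_i)$. Each connected component of $U_i\times_XX_1$ is \'etale, separated and birational over $X_1$, hence an open subscheme. So after base change to $X_1$ we may assume that the $U_i$ are open in $X$.

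Now apply Lemma \ref{lem:drop} in turn over the preimage of each $U_i$ with $\dim G_i=n$. Both its hypothesis and the bound it gives on stabilizers persist under covers. We obtain a cover all of whose stabilizers have dimension less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Suppose $\pi^*c=0$. Let $B$ be a scheme over $X$ and let $\alpha\in A_*(B)_\QQ$. With $Y$ as in Proposition \ref{prop:split}, the projection $r\colon B\times_XY\to B$ is proper and surjective, so $\alpha=r_*\beta$ for some $\beta$. Since $B\times_XY\to X$ factors through $\X$, Lemma \ref{lem:formal} gives $c\cap\alpha=r_*(c\cap\beta)=0$. Thus $c=0$.
\end{proof}

\section{Pullbacks which are not topologically strong: proof of Theorem \ref{thm:counter}}

A topologically strong substack is irreducible and contains every fiber of $\pi$ that it meets. This can force it to avoid certain fibers altogether, as the following example shows.

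\begin{example}\label{ex:line}
Let $X$ be the affine line with doubled origin. Let $\X$ be two copies of $[\AA^2/\GG_m]$, with weights $(1,-1)$, glued along $xy\neq0$. It is smooth, connected and properly stable, it has affine diagonal, and $xy$ defines a good moduli space $\pi\colon\X\to X$. The fibers over the two origins are reducible, and the other closed fibers are principal divisors. Hence $A^1_{\tst}(\X/X)=0$. But the line bundle $L$ on $X$ defined by one origin has infinite order. So does $\pi^*L\in\Pic(\X)=A^1(\X)$, because $\pi_*\pi^*L^m=L^m$. Thus (II) fails for $c_1(L)$.
\end{example}

In the projective example, topologically strong surfaces will have to avoid the singularities of $X$, so their classes will come from $K^0(X)$. We first construct an operational class which does not.

\subsection{The fourfold and the operational class}

Fix $\lambda\in\Bbbk^*$ which is not a root of unity. In $\PP^3$ let $D_i=V(f_i)$, where
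\[
f_1=w_{00}w_{11}-w_{01}w_{10},\qquad f_2=w_{01}-w_{10},\qquad f_3=w_{01}-\lambda w_{10}.
\]
Identify $D_1$ with $\PP^1\times\PP^1$ by $w_{ij}=a_ib_j$. The planes $D_2$ and $D_3$ cut out on $D_1$ the graphs of the identity and of $\gamma=\mathrm{diag}(1,\lambda)$. These smooth conics meet transversally in two points, so $D=D_1\cup D_2\cup D_3$ has simple normal crossings. Let $L_1=\O(1,-1)$ on $D_1$, and let $L_2$ and $L_3$ be the trivial bundles on $D_2$ and $D_3$.

\begin{lemma}\label{lem:surface}
There is a class $\ell\in A^1_{\op}(D)_\QQ$ with $\ell|_{D_i}=c_1(L_i)$ for all $i$. There is no line bundle $M$ on $D$ such that, for some $m>0$, we have $M|_{D_i}\simeq L_i^m$ for all $i$.
\end{lemma}

\begin{proof}
The fiber of $L_1$ at a pair of lines $(a,b)$ in $\Bbbk^2$ is $\Hom(a,b)$. So the matrices $1$ and $\gamma$ give trivializations $s_2$ and $s_3$ of $L_1$ on the two conics. Hence the classes $c_1(L_i)$ agree on all $D_i\cap D_j$. For $\widetilde D\to D$ proper and surjective, $A^*_{\op}(D)_\QQ$ is the equalizer of $A^*_{\op}(\widetilde D)_\QQ\rightrightarrows A^*_{\op}(\widetilde D\times_D\widetilde D)_\QQ$ \cite[Theorem 2.3]{Kim}. Taking $\widetilde D=\coprod D_i$ gives $\ell$.

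Suppose $M$ exists. Its trivializations on $D_2$ and $D_3$ can be scaled to agree on the line $D_2\cap D_3$. Then $L_1^m$ is trivial on the union of the conics, so $(s_3/s_2)^m$ has the same value at their two common points. But the two values are $1$ and $\lambda^m$.
\end{proof}

\begin{remark}
The number $\lambda$ is a period of the kind familiar from type III degenerations of K3 surfaces \cite{FS}. It is known that operational classes on general singular varieties overlook such gluing data; see \cite{Ara,Tot}. What we need is to transfer the phenomenon to a quotient of a smooth variety.
\end{remark}

Let $X$ be the blow-up of $\PP^3\times\PP^1$ along $D\times\{0\}$, and let $u$ be the affine coordinate on $\PP^1$. The center is cut out by $u$ and $f=f_1f_2f_3$. The chart on which $f$ generates its ideal is smooth. The other chart is
\[
X_0=\{uv=f_1f_2f_3\},
\]
a hypersurface in the total space of $\O\oplus\O(4)$ over $\PP^3$. Let $S\subseteq X_0$ be the projective curve on which $u$, $v$ and at least two of the $f_i$ vanish. Then $X\smallsetminus S$ is smooth.

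The strict transform $H$ of $D\times\PP^1$ is a Cartier divisor on $X$, namely the total transform minus the exceptional divisor. It maps isomorphically to $D\times\PP^1$, because the center is a Cartier divisor there. Thus $\O_X(H)|_H=\O_D(4)\boxtimes\O_{\PP^1}(-1)$. Write $\iota\colon H\to X$ for the inclusion and $p\colon H\to D$ for the projection. Define $c\in A^2_{\op}(X)_\QQ$ by
\begin{equation}\label{eq:c}
c\cap\alpha=\iota_*\bigl(p^*\ell\cap\iota^!\alpha\bigr).
\end{equation}
This is the pushforward of a product of bivariant classes \cite[Chapter 17]{Ful}.

\begin{lemma}\label{lem:notK}
The class $c$ does not lie in $\ch_2(K^0(X)_\QQ)$.
\end{lemma}

\begin{proof}
Let $H_i=D_i\times\PP^1$. Since $H_i\to X$ factors through $H$, the operator $\iota^!$ acts on $A_*(H_i)$ as $c_1(\O_X(H))$. This has degree $-1$ on the fibers of $p$, so $p_*(c\cap[H_i])=-c_1(L_i)$ in $A^1(D_i)_\QQ$.

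Suppose $mc=\ch_2(\xi)$ with $m>0$ and $\xi\in K^0(X)$. By the projective bundle theorem,
\[
\xi|_H=p^*\xi_0+p^*\xi_1\cdot(1-[\O_{\PP^1}(-1)])\qquad\text{with }\xi_0,\xi_1\in K^0(D).
\]
The last factor has Chern character $c_1(\O_{\PP^1}(1))$, so $p_*(\ch_2(\xi)\cap[H_i])=c_1(\xi_1|_{D_i})$. As $\Pic(D_i)$ is torsion-free, the line bundle $M=(\det\xi_1)^{-1}$ restricts to $L_i^m$ on each $D_i$. This contradicts Lemma \ref{lem:surface}.
\end{proof}

\subsection{The stack}

We begin with a toric model, which is a fantastack in the sense of \cite{GS}. On $\AA^9$, with coordinates $x_i,y_i,z_i$ for $1\le i\le3$, put
\begin{equation}\label{eq:monomials}
\begin{gathered}
t_1=x_1y_1z_2z_3,\qquad t_2=x_2y_2z_1z_3,\qquad t_3=x_3y_3z_1z_2,\\
u=x_1x_2x_3z_1z_2z_3,\qquad v=y_1y_2y_3z_1z_2z_3.
\end{gathered}
\end{equation}
Then $uv=t_1t_2t_3$. Let $T\subseteq\GG_m^9$ be the subgroup fixing these five monomials. The characters $u,t_1,t_2,t_3$, together with $\tau=(x_2,x_3,z_1,z_2,z_3)$, form a basis of the character lattice of $\GG_m^9$. So $\tau$ identifies $T$ with $\GG_m^5$.

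\begin{lemma}\label{lem:toric}
The quotient $\AA^9/\!/T$ is $Q=\{uv=t_1t_2t_3\}\subseteq\AA^5$. The map $\AA^9\to Q$ is a $T$-torsor away from the locus where $u$, $v$ and at least two of the $t_i$ vanish.
\end{lemma}

\begin{proof}
An invariant monomial has the form $u^m\prod t_i^{b_i}$ with integer exponents. The exponents of $y_i$ and $x_i$ show that $b_i\geq0$ and $m+b_i\geq0$. If $m<0$, the monomial equals $v^{-m}\prod t_i^{m+b_i}$. So the invariants are generated by \eqref{eq:monomials}, and $\AA^9/\!/T$ is a four-dimensional closed subscheme of the integral fourfold $Q$.

Over each of the open sets $u\neq0$ and $t_2t_3\neq0$, the entries of $\tau$ are invertible. Given $\tau$ and a point of $Q$, the equations \eqref{eq:monomials} can be solved uniquely for $x_1,y_1,y_2,y_3$ by dividing by units. So $\AA^9\to Q$ is a trivial torsor there. The remaining open sets are obtained by permuting the indices and exchanging $x$ with $y$.
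\end{proof}

Now regard $x_i$ and $z_i$ as fiber coordinates on copies of $\O_{\PP^3}$, and $y_i$ as a fiber coordinate on $\O_{\PP^3}(\deg f_i)$. In the resulting vector bundle of rank $9$ let
\[
W_0=\{t_1=f_1,\ t_2=f_2,\ t_3=f_3\}.
\]
This is smooth of dimension $9$. Indeed, where $f_i\neq0$ the $i$th equation has non-zero derivative in $y_i$, a variable which occurs in no other equation; and the $f_i$ which vanish at a given point have independent differentials there.

Locally on $\PP^3$, the map $W_0\to X_0$ is a base change of $\AA^9\to Q$. So it is a good quotient by $T$, and a torsor over $X_0\smallsetminus S$. Line bundles extend from open subsets of smooth varieties, so this torsor extends to $X\smallsetminus S$. Gluing the extension to $W_0$ gives a good quotient $W\to X$. The scheme $W$ is smooth, it is connected by (G1), and it is quasi-projective because it is affine over $X$. Put $\X=[W/T]$. Then $\pi\colon\X\to X$ is an isomorphism over $X\smallsetminus S$, so $\X$ is properly stable.

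\begin{lemma}\label{lem:avoid}
If $\Z\subseteq\X$ is topologically strong of codimension $2$, then $\pi(\Z)\cap S=\varnothing$.
\end{lemma}

\begin{proof}
Let $s\in S$ be a closed point over $b\in\PP^3$. The equations are symmetric in the indices, so say $f_1(b)=f_2(b)=0$. The fiber $W_s$ contains
\[
\{z_3=0,\ x_3y_3z_1z_2=f_3(b)\}\subseteq\AA^9,
\]
which has dimension $7$. The preimage of $\Z$ in $W$ is irreducible, since $T$ is connected, and it also has dimension $7$. If $s\in\pi(\Z)$, this preimage contains $W_s$ and hence equals it as a set. Then $\pi(\Z)=\{s\}$, which does not have codimension $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $c$ be the class \eqref{eq:c}. Suppose that $\pi^*c=\sum a_j[\Z_j]$ with $a_j\in\QQ$ and each $\Z_j$ topologically strong. By Lemma \ref{lem:avoid}, the closed surface $Z_j=\pi(\Z_j)$ lies in the smooth locus of the projective variety $X$. So $\O_{Z_j}$ has a finite resolution by vector bundles on $X$; let $\xi_j\in K^0(X)$ be its class.

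The pullback of this resolution resolves $\O_{\Z_j}$, because $\pi$ is an isomorphism near $Z_j$ and the complex is locally split exact away from $Z_j$. On a smooth variety, the leading term of the Chern character of the structure sheaf of a subvariety is its fundamental class \cite[Example 15.2.16]{Ful}. Applied to $(W\times U)/T$, this gives $\pi^*\ch_2(\xi_j)=[\Z_j]$. Theorem \ref{thm:inj} now yields $c=\ch_2(\sum a_j\xi_j)$, contrary to Lemma \ref{lem:notK}.
\end{proof}

\begin{remark}\label{rem:gap}
The variety $X$ is normal and is singular along $S$, so a resolution $X'\to X$ has positive-dimensional fibers over $S$. The part of $X'\times_X\X$ over $S$ therefore has dimension at least $1+1+2=\dim\X$, and $X'\times_X\X$ is reducible.
\end{remark}

\section{Representing pullbacks by cycles: proof of Theorem \ref{thm:repair}}

We prove the three parts together. Let $n=\dim\X=\dim X$. In case (a) choose any smooth quasi-projective alteration $X'\to X$, in case (c) use the given one, and in case (b) take $X'=X$. In each case $g^*c$ is a polynomial in Chern classes of vector bundles on $X'$, and \eqref{eq:def} holds; in case (b) this is the projection formula.

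Choose a tower of projective bundles $F\to X'$, of relative dimension $e$, on which these vector bundles have filtrations with line bundle quotients. Put $\F=F\times_{X'}\X'$, an integral stack of dimension $n+e$. Let $r\colon F\to X$ and $\rho\colon\F\to\X$ be the projections. For a $\PP^j$-bundle $p$ we have $\alpha=p_*(c_1(\O(1))^j\cap p^*\alpha)$, and every line bundle on $F$ is a difference of very ample ones. Hence $\pi^*c$ is a rational combination of classes
\begin{equation}\label{eq:ci}
\rho_*\bigl(c_1(L_1)\cdots c_1(L_{k+e})\cap[\F]\bigr),\qquad L_i\text{ very ample on }F,
\end{equation}
and it suffices to treat one of these.

Let $\Lambda\subseteq F$ be the intersection of general hyperplane sections for the $L_i$, and let $\F_\Lambda$ be its preimage in $\F$. Let $\mathcal B=\F\smallsetminus\rho^{-1}(\X^s)$, a closed substack of dimension less than $n+e$. A general hyperplane does not contain the image of any one of finitely many given irreducible substacks. Cutting by one hyperplane at a time, we find that $\F_\Lambda$ is empty or of pure dimension $n-k$, and that $\dim(\F_\Lambda\cap\mathcal B)<n-k$. So every irreducible component $\mathcal V$ of $\F_\Lambda$ meets $\rho^{-1}(\X^s)$. The class \eqref{eq:ci} is a combination of the classes of those $\Z=\rho(\mathcal V)$ which have dimension $n-k$. Each of them meets $\X^s$, so $\dim\pi(\Z)=\dim\Z$. This proves (a).

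In cases (b) and (c) the stack $X'\times_X\X$ is irreducible, so $\F$ and $F\times_X\X$ have the same points. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, $\Lambda$ is irreducible or finite, so each connected component $V$ of $\Lambda$ is irreducible. The open substack $V\times_X\X^s$ is homeomorphic to an open subset of $V$, and it is dense in $V\times_X\X$ by the previous paragraph. Hence the irreducible components of $\F_\Lambda$ are exactly the sets $V\times_X\X$. The image of $V\times_X\X$ in $\X$ is $\pi^{-1}(r(V))$. So each $\Z$ above is saturated, and is therefore topologically strong.\qed

\section{A question}

For the stack of Theorem \ref{thm:counter}, Theorem \ref{thm:repair}(b) is sharp in codimension $2$: the proofs show that $\pi^*c\in A^2_{\tst}(\X/X)_\QQ$ if and only if $c\in\ch_2(K^0(X)_\QQ)$. The obstruction we used is the class of $\lambda$ in $\Bbbk^*\otimes\QQ$, and this group vanishes for $\Bbbk=\overline{\mathbb F}_p$.

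\begin{question}
Does \emph{(II)} hold over $\overline{\mathbb F}_p$ when $X$ is projective?
\end{question}

\end{document}
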